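\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\bl}{\mathrm b}
\newcommand{\wh}{\mathrm w}
\newcommand{\teta}{\widetilde\eta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}

\title{An elementary proof that the critical probability\\
for planar Voronoi percolation is $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colour each cell of the Poisson--Voronoi tessellation of the plane black with
probability $p$, independently. Bollob\'as and Riordan proved that for $p>1/2$
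there is almost surely an unbounded black component, and that for $p<1/2$ the
area, diameter and number of cells of the black component of the origin have
exponential tails. We give a short proof of both statements. It uses no
sharp-threshold, influence or decision-tree inequality, no uniqueness theorem,
and no discretization of the Poisson process. The new step is an inequality of
Simon--Lieb type at $p=1/2$, obtained by reversing the colours of unexplored
cells and applying Harris' inequality.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

When a planar percolation model is self-dual at $p=1/2$, one expects this to be
its critical probability. For bond percolation on $\Z^2$ the lower bound is due
to Harris~\cite{Harris} and the upper bound to Kesten~\cite{Kesten}. The
corresponding result for random Voronoi percolation was proved by Bollob\'as and
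Riordan~\cite{BR}. Here the tessellation is itself random, so exploring a cluster
reveals geometric information about its surroundings, and the lattice arguments
do not apply as they stand. The purpose of this paper is to show that one of the
simplest of them can nevertheless be made to work.

Let us define the model. A \emph{configuration} is a locally finite set of points
of $\RR^2$, called \emph{seeds}, each coloured black or white. Under $\Pr_p$, the
black and white seeds form independent Poisson processes of intensities $p$ and
$1-p$. The \emph{cell} of a seed $z$ consists of the points to which no seed is
closer than $z$. A point is \emph{black} if it lies in the cell of a black seed,
and \emph{white} if it lies in the cell of a white seed; a point on the boundary
of a cell may be both. A \emph{black component} is a connected component of the
set of black points. We write $C_0$ for the black component containing the
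origin, with $C_0=\emptyset$ if the origin is not black, and $N_0$ for the number
of cells that make up $C_0$.

Put $\theta(p)=\Pr_p(N_0=\infty)$; this is also the probability that $C_0$ is
unbounded. The two usual critical probabilities are
\[
 p_H=\inf\{p:\theta(p)>0\}\qquad\text{and}\qquad
 p_T=\inf\{p:\E_pN_0=\infty\}.
\]
The following two theorems are the main results of~\cite{BR}. Together they give
$p_H=p_T=1/2$.

\begin{theorem}\label{th:super}
Let $p>1/2$. Then $\theta(p)>0$, and almost surely some black component is
unbounded.
\end{theorem}

\begin{theorem}\label{th:sub}
Let $p<1/2$, and let $|C_0|$ stand for any one of $\area(C_0)$, $\diam(C_0)$ and
$N_0$. Then, for some $c=c(p)>0$, we have $\Pr_p(|C_0|\ge n)\le e^{-cn}$ for all
$n\ge1$.
\end{theorem}

We shall also obtain, at no extra cost, the earlier result of Zvavitch about the
critical point itself.

\begin{theorem}[Zvavitch~\cite{Zv}]\label{th:crit}
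We have $\theta(1/2)=0$.
\end{theorem}

All the previous proofs of Theorem~\ref{th:super} known to us rest on a general
inequality for Boolean functions, applied after the Poisson process has been
made discrete in some way. Bollob\'as and Riordan use the sharp-threshold theorem
of Friedgut and Kalai~\cite{FK}; see also~\cite[Chapter~8]{BRbook}. Ahlberg,
Tassion and Teixeira~\cite{ATT} gave another proof based on influences. Ahlberg
and Baldasso~\cite{AB}, and Duminil-Copin, Raoufi and Tassion~\cite{DRT}, use the
decision-tree inequality of O'Donnell, Saks, Schramm and Servedio~\cite{OSSS}.
The shortest of these proofs is that in~\cite{DRT}. It cuts the plane into
$\eps$-squares, compares their influences with a derivative as $\eps\to0$,
constructs a family of algorithms and bounds their revealments, and then analyses
a coupled system of differential inequalities. To locate the critical point it
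quotes the uniqueness of the unbounded component. The decay it gives is that of
the diameter; the area and the number of cells need a further argument.

None of this apparatus is used below. Theorem~\ref{th:super} will follow directly
from Harris' inequality, the formulae of Mecke and Russo, and the fact that at
$p=1/2$ a square is crossed with probability $1/2$. We follow the plan of
Duminil-Copin and Tassion~\cite{DCT} for independent percolation, one half of
which goes back to Hammersley~\cite{Ham}, Simon~\cite{Simon} and
Lieb~\cite{Lieb}. Explore the black components meeting a large circle. If they do
not reach the origin, then the conditional expected number of pivotal cells is at
least $1$, for otherwise connection probabilities would decay exponentially.

There are two obstacles to this plan. The first, pointed out in~\cite{DRT}, is
the lack of a van den Berg--Kesten (BK) inequality for general $p$. But such an
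inequality is needed only at $p=1/2$, since monotonicity takes care of larger
$p$. At $p=1/2$ we may reverse unexplored colours, which turns two disjoint black
paths into a black path and a white one, and these are negatively correlated.
This idea is due to van den Berg, who combined Reimer's inequality with Harris'
to prove a BK inequality at $p=1/2$; see~\cite{AGMT}. The second obstacle is that
the exploration distorts the tessellation near the explored set. We show that
wherever the distortion interrupts a black path there is a pivotal point, which
is either a white seed or a place where a black seed could be added. Russo's
formula counts both kinds, so no error term arises. This comparison,
Lemma~\ref{l:key}, is the main new ingredient. It is tied to $p=1/2$: unlike the
method of~\cite{DRT}, it does not give sharpness in higher dimensions.

Sections~\ref{s:ext} and~\ref{s:prelim} list the standard facts we need. The new
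argument occupies Sections~\ref{s:explore} and~\ref{s:above}. To pass from
Theorem~\ref{th:super} to the other two theorems we adapt known arguments, which
we give in full: a gluing construction of Tassion~\cite{Tassion} in
Section~\ref{s:rsw}, and a count of lattice animals, as in~\cite{BR}, in
Section~\ref{s:proofs}.

\section{External ingredients}\label{s:ext}

For a configuration $\omega$ and a point $x$, we write $\omega+x^\bl$ for the
configuration obtained by putting a black seed at $x$, replacing any seed already
there; $\omega+x^\wh$ is defined likewise. An event is \emph{increasing} if it is
preserved by adding black seeds and by deleting white seeds, and
\emph{decreasing} if its complement is increasing. The probability of an
increasing event is non-decreasing in $p$. We omit routine checks of
measurability.

Besides the fact that translation-invariant events have probability $0$ or $1$,
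we quote three textbook results.

\begin{lemma}[Harris' inequality; {\cite[Theorem 20.4]{LP}}]\label{l:harris}
If $A$ and $B$ are both increasing or both decreasing, then
$\Pr_p(A\cap B)\ge\Pr_p(A)\Pr_p(B)$. If one is increasing and the other is
decreasing, then the reverse inequality holds.
\end{lemma}

Let $\lambda_p$ be the intensity measure of the coloured Poisson process, a
measure on $\RR^2\times\{\bl,\wh\}$. Let $\nu_p$ be the measure on finite
configurations whose restriction to those with $k$ seeds is the image of
$\lambda_p^k/k!$.

\begin{lemma}[Mecke's formula; {\cite[Theorems 4.1 and 4.4]{LP}}]\label{l:mecke}
For $h\ge0$,
\[
 \E_p\sum_{\zeta\subset\omega,\ \zeta\text{ finite}}h(\zeta,\omega\setminus\zeta)
 =\int\E_p\,h(\zeta,\omega)\,\nu_p(d\zeta).
\]
In particular, the expected number of black seeds $x$ of $\omega$ for which
$\omega$ lies in an event $A_x$ is $p\int\Pr_p(\omega+x^\bl\in A_x)\,dx$, and
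similarly for white seeds, with the factor $1-p$.
\end{lemma}

\begin{lemma}[Russo's formula; {\cite[Theorem 2.25]{Grimmett}}]\label{l:russo}
Colour each element of a finite set black with probability $p$ and white
otherwise, independently, and let $A$ be an event preserved by recolouring
elements black. The derivative in $p$ of the probability of $A$ is the expected
number of \emph{pivotal} elements, that is, of elements such that changing their
colour changes whether $A$ holds.
\end{lemma}

\section{Basic preliminaries}\label{s:prelim}

In any non-empty configuration the cells are closed and convex, and a bounded set
meets only finitely many of them. So black components are path-connected, and two
black seeds are in the same black component if and only if they are linked by a
sequence of black seeds in which consecutive cells meet. Adding black seeds or
deleting white ones can only enlarge the set of black points. Hence events
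asserting the existence of black paths are increasing.

Let $D_\omega(y)$ be the largest closed disc centred at $y$ with no seed of
$\omega$ in its interior. The seeds in this disc are those whose cells contain
$y$. The \emph{flower} of a set $S$ is $\bigcup_{y\in S}D_\omega(y)$. It contains
$S$, and the seeds in it are those whose cells meet $S$.

\begin{lemma}\label{l:segment}
If $x\in D_\omega(y)$, then the line segment $xy$ is black in $\omega+x^\bl$ and
white in $\omega+x^\wh$.
\end{lemma}

\begin{proof}
In either configuration no seed is closer to $y$ than $x$ is. So the cell of $x$,
which is convex, contains both $x$ and $y$.
\end{proof}

Under $\Pr_p$, almost surely all cells are bounded polygons and no four seeds lie
on a circle, so cells that meet share an edge. This has two familiar consequences
(see~\cite[Chapter~8]{BRbook}). First, the interior of a black component is
connected, is dense in the component, and contains no white point. It therefore
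cannot meet both the inside and the outside of a white \emph{circuit}, by which
we mean a simple closed curve of white points. Second, almost surely a given
rectangle contains either a black path from its left side to its right side or a
white path from top to bottom, but not both. Write $f_p(\rho,s)$ for the
probability of a black left--right crossing of a rectangle of width $\rho s$ and
height $s$. By symmetry,
\begin{equation}\label{e:half}
 f_{1/2}(1,s)=1/2\qquad\text{for all }s>0.
\end{equation}

\section{Exploring inwards from a circle}\label{s:explore}

Let $B_r$ be the closed disc of radius $r$ about the origin. Throughout this
section and the next, $R>0$ is fixed and $\Gamma$ is the boundary of $B_R$. The
event we study is
\[
 A=\{\omega:\ \text{in $\omega+0^\bl$ there is a black path from the origin to
 $\Gamma$}\}.
\]

For a non-empty configuration $\omega$, let $C(\omega)$ consist of $\Gamma$ and
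all points joined to $\Gamma$ by a black path in $B_R$. Let $F(\omega)$ be the
flower of $C(\omega)$, a compact set. Let $\xi(\omega)$ be the finite
configuration formed by the seeds of $\omega$ in $F(\omega)$.

Our first lemma says that $F$ is a stopping set, so that the process outside it
is still Poisson. This is a well-known property of Voronoi flowers (compare
Zuyev~\cite{Zuyev}), and it has a short proof.

\begin{lemma}\label{l:stop}
{\rm(a)} If $\omega'$ has the same coloured seeds in $F(\omega)$ as $\omega$, then
$C(\omega')=C(\omega)$ and $F(\omega')=F(\omega)$. In particular,
$F(\xi(\omega))=F(\omega)$.

{\rm(b)} We have $\omega\in A$ if and only if $0\in F(\omega)$.

{\rm(c)} Let $\omega$ have law $\Pr_p$. Given $\xi(\omega)=\xi$, the configuration
$\omega$ is distributed as $\xi\cup(\eta\setminus F(\xi))$, where $\eta$ has law
$\Pr_p$.
\end{lemma}

\begin{proof}
(a) For $y\in C(\omega)$ we have $D_{\omega'}(y)=D_\omega(y)$, with the same
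seeds in this disc. By local finiteness, in either configuration these seeds
determine the colours of all points near $y$. So the two colourings agree on a
neighbourhood of $C(\omega)$. Now $C(\omega)$ is one of the finitely many
components of the compact set formed by $\Gamma$ and the black points of $B_R$.
Hence it is also a component of the corresponding set for $\omega'$. Thus
$C(\omega')=C(\omega)$, and the flowers agree too.

(b) If $0\in D_\omega(y)$ with $y\in C(\omega)$, then $\omega\in A$ by
Lemma~\ref{l:segment}. If $0\notin F(\omega)$, then by (a) the set
$C(\omega+0^\bl)=C(\omega)$ misses the origin, so $\omega\notin A$.

(c) By (a), a non-empty finite $\zeta\subset\omega$ equals $\xi(\omega)$ if and
only if $\zeta\subset F(\zeta)$ and $\omega\setminus\zeta$ has no seed in
$F(\zeta)$. A Poisson process is independent on disjoint sets, so for $h\ge0$
Mecke's formula gives
\[
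 \E_p\,h\big(\xi(\omega),\omega\setminus F(\omega)\big)
 =\int_{\emptyset\ne\zeta\subset F(\zeta)}e^{-\area(F(\zeta))}\,
 \E_p\,h\big(\zeta,\eta\setminus F(\zeta)\big)\,\nu_p(d\zeta).
\]
Taking $h$ to depend on its first argument alone identifies the law of
$\xi(\omega)$, and the general case is then the assertion.
\end{proof}

Call a non-empty finite configuration $\xi$ a \emph{barrier} if
$\xi\subset F(\xi)$ and $0\notin F(\xi)$. By Lemma~\ref{l:stop}, if
$\omega\notin A$ then $\xi(\omega)$ is a barrier. Fix a barrier $\xi$ and write
$F=F(\xi)$. For any configuration $\eta$, put
\[
 \teta=\big(\xi\cup(\eta\setminus F)\big)+0^\bl .
\]
For $x\in F$, let $E_x$ be the set of $\eta$ such that $\teta+x^\bl$ has a black
path from the origin to $\Gamma$. This event is increasing, and does not depend
on the seeds of $\eta$ in $F$. Define
\[
 \varphi_p(\xi)=\sum_{x\in\xi}\Pr_p(E_x)+\frac12\int_F\Pr_p(E_x)\,dx .
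\]
The two terms correspond to the two ways in which a black path of $\eta$ can be
lost on passing to $\teta$: a seed of $\xi$ may get in its way, or one of its own
seeds may lie in $F$ and be deleted.

\begin{lemma}\label{l:key}
For every barrier $\xi$ and every $p\ge1/2$ we have $\varphi_p(\xi)\ge1$.
\end{lemma}

\begin{proof}
As the events $E_x$ are increasing, we may take $p=1/2$. Let $\eta$ have law
$\Pr=\Pr_{1/2}$. For $L>0$, let $\pi(L)$ be the probability that, in
$\eta+0^\bl$, the black component of the origin contains a seed outside $B_L$.
Choose $r\ge R$ with $F\subset B_r$.

\begin{claim}\label{c:poly}
For all large $L$ we have $\pi(L)\ge1/(72L^2)$.
\end{claim}

\begin{claim}\label{c:simon}
For all $L>0$ we have $\pi(L+r)\le\varphi_{1/2}(\xi)\,\pi(L)$.
\end{claim}

These two claims prove the lemma: if $\varphi_{1/2}(\xi)<1$, then by the second
$\pi(L)$ decays exponentially, which contradicts the first.

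\medskip\noindent\emph{Proof of Claim~\ref{c:poly}.}
By~\eqref{e:half}, for large $L$ the following holds with probability at least
$1/4$: the square $[0,4L]^2$ has a black left--right crossing, and each of its
points is within distance $L$ of a seed. Take two black seeds whose cells contain
the two ends of the crossing. They lie in $[-L,5L]^2$, are in the same black
component, and are at least $2L$ apart. So Mecke's formula gives
$\frac12(6L)^2\pi(L)\ge\frac14$.

\medskip\noindent\emph{Proof of Claim~\ref{c:simon}.}
We may assume that $\eta$ has no seed at the origin or at a seed of $\xi$. Let
$K$ be the black component of the origin in $\teta$, and let $F'$ be the flower
of $K$ with respect to $\teta$. By Lemma~\ref{l:stop}(a), $F$ is the flower of
$C(\teta)$ with respect to $\teta$. As $0\notin F$, the component $K$ misses
$\Gamma$, so $K\subset B_R$. If $x$ lies in both flowers, then by
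Lemma~\ref{l:segment} a black seed at $x$ joins $K$ to $C(\teta)$. Thus
\begin{equation}\label{e:contact}
 x\in F\cap F'\quad\Longrightarrow\quad\eta\in E_x .
\end{equation}

Form $\eta^*$ from $\eta$ by reversing the colour of every seed that is not in
$F'\setminus F$. Condition on the positions of the seeds of $\eta$. There are
then finitely many possible values of $K$, and each determines $F'$. A given
value occurs if and only if the seeds of $\eta$ in the corresponding set
$F'\setminus F$ have prescribed colours: black for those in $K$, and white for
the others. Given $K$, the remaining colours are therefore independent and
uniform. It follows that $\eta^*$ has law $\Pr$, and that it gives rise to the
same sets $K$ and $F'$ as $\eta$. In particular, \eqref{e:contact} holds with
$\eta^*$ in place of $\eta$.

Suppose that the event defining $\pi(L+r)$ holds. Then $\eta+0^\bl$ has black
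seeds $0=z_0,z_1,\dots,z_k$, with consecutive cells meeting, such that
$|z_k|>L+r$. Let $z_i$ be the last of them that lies in $F'\setminus F$; there is
one, since $z_0$ lies in this set. Then $z_i$ is a black seed of $\teta$ whose
cell meets $K$, so $z_i\in K\subset B_r$, and $i<k$. The seeds
$z_{i+1},\dots,z_k$ are white in $\eta^*$. Deleting the seed at the origin only
enlarges their cells, so they lie in one white component of $\eta^*$.

The cells of $z_i$ and $z_{i+1}$ in $\eta+0^\bl$ have a common point $y$. The
disc $D=D_{\eta+0^\bl}(y)$ has $z_i$ and $z_{i+1}$ on its boundary. Note that any
disc with $z_i$ on its boundary and no seed of $\teta$ in its interior is
contained in $F'$, because its centre lies in $K$. We distinguish two cases.
\begin{itemize}
\item[(i)] \emph{$D$ contains no seed of $\xi$.} Then $D\subset F'$. Set
$x=z_{i+1}$. By the choice of $i$ we have $x\notin F'\setminus F$, so
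$x\in F\cap F'$. Here $x$ is a white seed of $\eta^*$.
\item[(ii)] \emph{$D$ contains a seed of $\xi$.} Shrink $D$ by homotheties
centred at $z_i$, to the smallest disc that still contains a seed $x$ of $\xi$.
This disc has no seed of $\teta$ in its interior, so again $x\in F\cap F'$.
\end{itemize}
In both cases $\eta^*\in E_x$, by~\eqref{e:contact}. Also, $x$ lies in
$D=D_{\eta^*}(y)$, and $y$ lies in the cell of $z_{i+1}$. So, by
Lemma~\ref{l:segment}, in $\eta^*+x^\wh$ there is a white path from $x$ to $z_k$.
As $|z_k-x|>L$, we have $\eta^*\in W_x$, where
\[
 W_x=\{\eta:\ \text{in $\eta+x^\wh$ the white component of $x$ contains a seed
 $z$ with $|z-x|>L$}\}.
\]

We have shown that, with probability at least $\pi(L+r)$, we have
$\eta^*\in E_x\cap W_x$ for some $x$ that is either a seed of $\xi$ or a white
seed of $\eta^*$ in $F$. We bound this probability by the expected number of such
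$x$. Since $\eta^*$ has law $\Pr$, and neither $E_x$ nor $W_x$ is affected by
adding a seed at $x\in F$, Mecke's formula gives
\[
 \pi(L+r)\le\sum_{x\in\xi}\Pr(E_x\cap W_x)+\frac12\int_F\Pr(E_x\cap W_x)\,dx .
\]
Finally, $E_x$ is increasing, $W_x$ is decreasing, and $\Pr(W_x)=\pi(L)$ by
symmetry. By Harris' inequality $\Pr(E_x\cap W_x)\le\Pr(E_x)\pi(L)$, which proves
the claim and the lemma.
\end{proof}

\section{Reaching a circle when $p>1/2$}\label{s:above}

We now check that $\varphi_p$ is a lower bound for the number of pivotal seeds.

\begin{theorem}\label{th:reach}
For every $R>0$ and $p>1/2$ we have $\Pr_p(A)\ge(2p-1)/(2p+1)$.
\end{theorem}

\begin{proof}
Let $N$ be the number of seeds $x$ of $\omega$ that are pivotal, meaning that
$\omega+x^\bl\in A$ and $\omega+x^\wh\notin A$. Given the positions of the seeds,
$A$ depends only on the colours of the finitely many cells meeting $B_R$.
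Integrating Russo's formula, and then averaging over the positions, we get
\begin{equation}\label{e:russo}
 \Pr_p(A)-\Pr_{1/2}(A)=\int_{1/2}^p\E_tN\,dt .
\end{equation}

Fix $t\ge1/2$. Let $\Pi$ be the set of $x\in\RR^2$ with $\omega+x^\bl\in A$ if
$\omega\notin A$, and let $\Pi=\emptyset$ if $\omega\in A$. Every seed of $\omega$
in $\Pi$ is white and pivotal. If $x\in\Pi$, then $\omega+x^\wh\notin A$, as $A$
is increasing. So, by Mecke's formula, the expected number of black pivotal seeds
is at least $t\,\E_t\area(\Pi)$. Hence
\[
 \E_tN\ge\E_t\big(|\omega\cap\Pi|+\tfrac12\area(\Pi)\big).
\]
Now condition on $\xi(\omega)=\xi$, where $\xi$ is a barrier. By
Lemma~\ref{l:stop}(b) and (c), each $x\in F(\xi)$ lies in $\Pi$ with conditional
probability $\Pr_t(E_x)$. So the conditional expectation of
$|\omega\cap\Pi|+\frac12\area(\Pi)$ is at least $\varphi_t(\xi)$, which is at
least $1$ by Lemma~\ref{l:key}. As $\xi(\omega)$ is a barrier whenever
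$\omega\notin A$, we have
\[
 \E_tN\ge1-\Pr_t(A)\ge1-\Pr_p(A)\qquad\text{for }1/2\le t\le p .
\]
By~\eqref{e:russo}, $\Pr_p(A)\ge(p-\frac12)(1-\Pr_p(A))$, which rearranges to the
stated bound.
\end{proof}

Theorem~\ref{th:super} is an almost immediate consequence; the deduction is in
Section~\ref{s:proofs}, and does not use the next section.

\section{From squares to circuits}\label{s:rsw}

Let $g_p(s)$ be the probability that a square of side $3s$ contains a black
circuit surrounding the interior of the concentric square of side $s$. We need a
weak Russo--Seymour--Welsh theorem, of the kind first proved in~\cite{BR}. The
construction below is that of Tassion~\cite[Section~2]{Tassion}. We choose its
parameter by the square-root trick, as Duminil-Copin, Sidoravicius and
Tassion~\cite{DST} do for slabs, so that one statement covers both small
probabilities and probabilities near $1$. Much stronger results are
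known~\cite{Tassion,KST}, but we do not need them.

\begin{theorem}\label{th:rsw}
Let $0<u<1$, and suppose that $f_p(1,s)\ge1-(1-u)^4$ for all large $s$. Then
there are arbitrarily large $s$ with $g_p(s)\ge u^{444}$.
\end{theorem}

\begin{proof}
Throughout, $s$ is large. For an interval $I$, let $h_s(I)$ be the probability
that $[-s,s]^2$ contains a black path from its left side to a point of
$\{s\}\times I$. By reflection symmetry and Harris' inequality,
$(1-h_s([0,s]))^2\le1-f_p(1,2s)$, so $1-h_s([0,s])\le(1-u)^2$. Let $\alpha_s$ be
the least $\alpha\in[0,s]$ with $h_s([0,\alpha])\ge u$. The minimum is attained
because the right-hand ends of black crossings form a closed set. Then
$h_s([0,\alpha_s))\le u$, and Harris' inequality gives
$(1-u)^2\ge(1-u)(1-h_s([\alpha_s,s]))$. Thus
\begin{equation}\label{e:split}
 h_s([0,\alpha_s])\ge u\qquad\text{and}\qquad h_s([\alpha_s,s])\ge u .
\end{equation}

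There are arbitrarily large $s$ with $\alpha_{3s}\le2\alpha_{2s}$. Otherwise,
from some point on, $\alpha_s$ would be positive and would more than double each
time $s$ is multiplied by $3/2$, which is impossible as $\alpha_s\le s$. Fix such
an $s$, and put $\alpha=\alpha_{2s}$ and $S=[-2s,2s]^2$. Consider the following
seven black paths.
\begin{itemize}
\item Four left--right crossings of $S$, one with an end in each of the segments
$\{\pm2s\}\times[\alpha,2s]$ and $\{\pm2s\}\times[-2s,-\alpha]$.
\item A top--bottom crossing of $S$.
\item A left--right crossing of the square
$[-4s,2s]\times[-3s-\alpha,3s-\alpha]$ ending in $\{2s\}\times[-\alpha,\alpha]$.
\item A path as in the previous item, reflected in the vertical axis.
\end{itemize}
Each exists with probability at least $u$. For the first four this follows
from~\eqref{e:split} and symmetry, and for the fifth from the hypothesis. For the
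last two the probability is $h_{3s}([0,2\alpha])\ge h_{3s}([0,\alpha_{3s}])\ge u$.
By Harris' inequality, all seven exist with probability at least $u^7$.

Suppose that they do. The first five form a connected set $X\subset S$. The sixth
starts to the left of $S$, never passes to the right of $S$, and ends on the
right side of $S$ between two points of $X$. So it meets $X$, and likewise so
does the seventh. The union of the seven paths therefore contains a left--right
crossing of $[-4s,4s]\times[-3s-\alpha,4s-\alpha]$; note that this rectangle
contains $S$, since $\alpha\le2s$. Hence $f_p(8/7,7s)\ge u^7$.

Place $14$ such rectangles in a row, each shifted by $s$ from the one before.
Left--right crossings of all of them, together with top--bottom crossings of the
$13$ squares in which consecutive ones overlap, contain a crossing of a $21s$ by
$7s$ rectangle. By Harris' inequality, $f_p(3,7s)\ge u^{7\cdot14+13}=u^{111}$.
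Long crossings of four such rectangles, arranged around a square of side $7s$,
contain a circuit surrounding its interior. So $g_p(7s)\ge u^{444}$.
\end{proof}

\begin{corollary}\label{c:circuits}
If $p\ge1/2$, then almost surely every bounded set is surrounded by a black
circuit.
\end{corollary}

\begin{proof}
By~\eqref{e:half}, Theorem~\ref{th:rsw} applies with $u=1-2^{-1/4}$. So with
probability at least $u^{444}$ there are black circuits surrounding arbitrarily
large squares centred at the origin. This event is translation-invariant, so it
has probability $1$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{th:super}]
Let $R\to\infty$ in Theorem~\ref{th:reach}. With probability at least
$(2p-1)/(2p+1)$, the black component of the origin in $\omega+0^\bl$ is
unbounded. By Mecke's formula, the expected number of seeds of $\omega$ in
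unbounded black components is positive. So an unbounded black component exists
with positive probability, and hence, by translation invariance, with probability
$1$. Such a component contains a rational point, and each point lies in one with
probability $\theta(p)$. Hence $\theta(p)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
Let $q=1-p>1/2$. We first show, by a standard use of the square-root trick, that
$f_q(1,s)\to1$ as $s\to\infty$. Let $\eps>0$. By Theorem~\ref{th:super} there is
a $k$ such that $B_k$ meets an unbounded black component with
$\Pr_q$-probability at least $1-\eps^4$. For $s>k$, consider the four events that
$B_k$ is not joined to a given side of $[-s,s]^2$ by a black path in this square.
They are decreasing and equally likely, and their intersection has probability at
most $\eps^4$. By Harris' inequality, each has probability at most $\eps$. By
Corollary~\ref{c:circuits}, for all large $s$ the square contains a black circuit
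surrounding $B_k$ with probability at least $1-\eps$. Such a circuit meets any
paths from $B_k$ to the left and right sides, so $f_q(1,2s)\ge1-3\eps$, as
required.

Theorem~\ref{th:rsw} now applies at $q$ for every $u<1$, so
$\limsup_{s\to\infty}g_q(s)=1$. Fix an $s$ with
\[
 1-g_q(s)+9e^{-s^2}\le\delta,\qquad\text{where }\delta=(16e)^{-49}.
\]

From now on we work under $\Pr_p$. Divide the plane into a grid of closed $s$ by
$s$ \emph{tiles}, one of them centred at the origin. For a tile $Q$, write $jQ$
for the concentric square of side $js$. Call $Q$ \emph{good} if $3Q$ contains a
white circuit surrounding the interior of $Q$, and each of the nine tiles in $3Q$
contains a seed. Otherwise call $Q$ \emph{bad}. Exchanging the colours, we see
that $Q$ is bad with probability at most $\delta$. When each of the nine tiles
contains a seed, every point of $3Q$ is within distance $\sqrt2s$ of a seed. So
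whether $Q$ is good depends only on the seeds in the interior of $7Q$. Among any
$m$ tiles there are at least $m/49$ whose centres are congruent modulo $7s$, and
these are good or bad independently. Hence $m$ given tiles are all bad with
probability at most $\delta^{m/49}$.

By an \emph{animal} we mean a set of tiles that contains the central tile and is
connected through common sides. An animal of size $m$ is the set of tiles visited
by some walk of $2(m-1)$ steps from the central tile, so there are at most $16^m$
of them.

Let $U$ be the interior of $C_0$, and let $\cT$ be the set of tiles meeting $U$.
Recall that $U$ is connected and dense in $C_0$. So the tiles of $\cT$ cover
$C_0$, and almost surely $\cT$ is either empty or an animal. If $\cT$ contains a
good tile $Q$, then $U$ meets the inside of a white circuit in $3Q$. It then lies
inside this circuit, and $|\cT|\le9$. So if $|\cT|\ge m\ge10$, then some animal
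of size $m$ consists of bad tiles, and
\begin{equation}\label{e:animal}
 \Pr_p(|\cT|\ge m)\le16^m\delta^{m/49}=e^{-m}\qquad\text{for }m\ge10.
\end{equation}
As $\area(C_0)\le s^2|\cT|$ and $\diam(C_0)\le2s|\cT|$, the area and the diameter
have exponential tails.

If $N_0\ge n$ and $|\cT|<m$, then some animal of size $m$ contains at least $n$
seeds. The number $Y$ of seeds in a given animal is Poisson with mean $ms^2$, so
$\Pr_p(Y\ge n)\le e^{-n}\,\E_pe^Y\le e^{2ms^2-n}$. With~\eqref{e:animal}, this
gives
\[
 \Pr_p(N_0\ge n)\le e^{-m}+16^me^{2ms^2-n}\le e^{-m}+e^{(3+2s^2)m-n}
 \qquad\text{for }m\ge10.
\]
Taking $m=\lfloor n/(6+4s^2)\rfloor$, we see that $N_0$ has an exponential tail
too.

This proves the required bound for all large $n$. For every $n\ge1$ we also have
$\Pr_p(|C_0|\ge n)\le\Pr_p(C_0\ne\emptyset)=p<1$, so after decreasing $c$ the
bound holds for all $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
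Apply Corollary~\ref{c:circuits} at $p=1/2$ with the colours exchanged. Almost
surely the origin is surrounded by a white circuit, and then $C_0$ is bounded.
\end{proof}

\end{document}
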